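\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathfrak X}
\newcommand{\eps}{\varepsilon}

\begin{document}

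\title{Parabolic connections and Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The first cohomology of a parabolic connection}

Let $X$ be a smooth complex projective variety of dimension $n$ and $D$ a strict normal crossings divisor. Borne and Laaroussi \cite{BL} identified the strongly parabolic connections on $(X,D)$ with the holomorphic connections on the stacks of roots. They proposed the Tannaka group $\pi^{alg}_{\mathbf D}(X,x)$ of the integrable ones as a log-Kummer algebraic fundamental group.

We ask how large this group can be. A natural measure is the dimension $h^1(\V)$ of its first cohomology with coefficients in a connection $\V$. For irreducible $\V$, these numbers count the generators of the unipotent radical. For semisimple $\V$, the number $h^1(\End\V)$ bounds the dimension of the moduli space of connections at $\V$. On a curve $h^1(\V)\le(\deg(K_X+D)+2)\rk\V$, and this order of magnitude is attained.

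\subsection{First bounds}

In higher dimension, the usual method is to restrict to a curve. If $L$ is very ample, the Lefschetz theorem gives
\begin{equation}\label{eq:lefschetz}
h^1(\V)\le\big((K_X+D+(n-1)L)\cdot L^{n-1}+2\big)\rk\V .
\end{equation}
When $L$ is a multiple of $K_X+D$, this is at best linear in the volume $\vol=(K_X+D)^n$.

For the trivial connection, the Castelnuovo--de Franchis inequality and its generalizations (\cite{PP,LP}), combined with Severi inequalities (\cite{Par}), also give linear bounds. Sublinear behaviour appears in Gromov's theorem on the first $L^2$-Betti number of a K\"ahler manifold (\cite{Gro}), and for complex hyperbolic manifolds of large injectivity radius (\cite{DS}). In rank two, the classification of Corlette and Simpson (\cite{CS}) describes the Zariski dense local systems that deform. We know of no published sublinear bound that applies to arbitrary connections.

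\subsection{Our results}

Let $L$ be an ample $\mathbb Q$-divisor and $\eps=\eps(L)$ its Seshadri constant at a very general point. We put
\[
g(L)=\frac{L^n}{\eps^{n}}+\frac{(K_X+D)\cdot L^{n-1}}{\eps^{n-1}} .
\]
Our main result says that, up to a constant, \eqref{eq:lefschetz} holds as if the real divisor $L/\eps$ were very ample.

\begin{theoremA}[Theorem \ref{thm:main}]\label{thm:A}
Assume that $K_X+D$ is pseudo-effective. Every integrable strongly parabolic connection $\V$ on $(X,D)$ satisfies
\[
h^1(\V)\le C_n\,g(L)\,\rk\V ,\qquad C_n=8^{n+2}(n!)^2 .
\]
In particular, for any rational weights, the moduli space of such connections of rank $\rho$ has dimension at most $C_n\,g(L)\,\rho^2$.
\end{theoremA}

The connection need not be unitary or semisimple. Up to the value of $C_n$, the bound on $h^1$ is optimal in every dimension and every rank (Remark \ref{rem:optimal}).

One always has $\eps^n\le L^n$. If $L=K_X+D$ and these two numbers are comparable, then $g(L)$ has order $\vol^{1/n}$. Otherwise $X$ is covered by subvarieties of small volume. This leads to a statement with no Seshadri constant.

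\begin{theoremA}[Theorem \ref{thm:volume}]\label{thm:B}
Assume that $K_X+D$ is nef and big. Through a very general point of $X$ there is a subvariety $T$ of positive dimension such that, for every integrable strongly parabolic connection $\V$ on $(X,D)$,
\[
h^1(\V_{|T})\le C'_n\,\vol^{1/n}\,\rk\V .
\]
The constant $C'_n$ depends only on $n$.
\end{theoremA}

Here $\V_{|T}$ is the pull-back to a log resolution of $T$, and $T=X$ is allowed. The exponent $1/n$ is optimal. If the monodromy group is simple and does not come from a lower dimension, the restriction to $T$ loses nothing.

\begin{corollaryA}[Corollary \ref{cor:large}]\label{cor:C}
Assume that $K_X+D$ is nef and big. Let $\mathbf G$ be a connected almost simple algebraic group. At a Zariski dense and generically large representation, the $\mathbf G$-character variety of any stack of roots of $(X,D)$ has dimension at most $C'_n\,\vol^{1/n}\dim\mathbf G$.
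\end{corollaryA}

\subsection{Content}

The proof of Theorem \ref{thm:A} takes place on $H\times X$, where $H\subset X$ is a curve. It compares two classes with coefficients in $\V\boxtimes\overline\V$: a twisted Poincar\'e class, and a class supported on the diagonal. The idea of playing the Poincar\'e class against the diagonal, with very unequal degrees on the two factors, comes from the work of Mumford, Vojta and Faltings on Mordell's conjecture (\cite{Mum,Voj,Fal}).

In \S\ref{sec:generalities} we reduce to variations of Hodge structure, define the Poincar\'e class and treat the trivial connection.

In \S\ref{sec:diagonal} we construct a linear system on $H\times X$ with high multiplicity along the diagonal and small degree along $H$. Its base locus is not under control, and this is the main difficulty when $n\ge3$. We handle it by truncating the exceptional divisor along the base ideal (Proposition \ref{prop:truncation}).

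In \S\ref{sec:inequality} we deduce Theorem \ref{thm:A} from the Hodge index theorem on a surface cut out by this system. Theorem \ref{thm:B} and Corollary \ref{cor:C} are proved in \S\ref{sec:volume}.

\subsection{Conventions}

\subsubsection{Logarithmic context}

We work over $\mathbb C$. The variety $X$ is smooth, connected and projective of dimension $n\ge1$. The divisor $D=\sum D_i$ has strict normal crossings and may be empty. We put $U=X\setminus D$. For a family $\mathbf r=(r_i)$ of positive integers, $\XX_{\mathbf r}$, or just $\XX$, is the stack of roots.

\subsubsection{Connections}

By a \emph{connection} we mean an integrable strongly parabolic connection with rational weights. By \cite{BL}, this is an integrable holomorphic connection on some $\XX_{\mathbf r}$. We identify it with its local system $\V$ of horizontal sections. Equivalently, $\V$ is a local system on $U$ with finite local monodromy along $D$. We put
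\[
h^1(\V)=\dim H^1(\XX_{\mathbf r},\V)=\dim H^1(\pi_1(\XX_{\mathbf r}),\V).
\]
This does not depend on $\mathbf r$. Indeed, if $\mathbf r$ divides $\mathbf r'$, the kernel of the surjection $\pi_1(\XX_{\mathbf r'})\to\pi_1(\XX_{\mathbf r})$ is generated by elements of finite order.

\subsubsection{Divisors}

The Seshadri constant of $L$ at $x$ is the infimum of $L\cdot C/\operatorname{mult}_xC$ over the curves $C$ through $x$. It takes its maximal value $\eps$ at very general points (\cite[\S5.1]{Laz}). The number $g(L)$ does not change when $L$ is replaced by a multiple. Divisors and cohomology classes keep their names after pull-back.

\section{Generalities on the cohomology of connections}\label{sec:generalities}

\subsection{Reduction to variations of Hodge structure}

Fix a stack of roots $\XX$. By Kawamata's covering lemma, there is a finite Galois cover $X'\to X$, with group $\Gamma$ and $X'$ smooth, that factors through $\XX$. For a local system $\V$ on $\XX$ we have $H^1(\XX,\V)=H^1(X',\V)^\Gamma$.

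A \emph{variation} will be a polarized complex variation of Hodge structure of weight $0$. Its flat hermitian form is written $\langle\ ,\ \rangle$.

\begin{lemma}\label{lem:reduction}
Let $c$ be a real number. If $h^1(\V)\le c\rk\V$ for all irreducible variations on $\XX$, then the same holds for all local systems on $\XX$.
\end{lemma}

\begin{proof}
Since $h^1$ is subadditive in exact sequences, we may take $\V$ semisimple. We use Simpson's theory (\cite[\S\S2,4]{Sim92}, and \cite{Sim11} for stacks). Scaling the Higgs field defines a continuous action of $\mathbb C^*$ on the character variety of $\XX$, whose fixed points are the variations. The action preserves $h^1$, by the comparison with Dolbeault cohomology.

The orbit of $\V$ has a limit $\V_0$ as $t\to0$. This is true on $X'$, and it follows on $\XX$ because $\pi_1(X')$ has image of finite index in $\pi_1(\XX)$, so that the restriction map on character varieties is finite.

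The representations with $h^1\ge h^1(\V)$ form a closed invariant subset of the representation variety. Its image in the character variety is closed, hence $h^1(\V_0)\ge h^1(\V)$. Finally $\V_0$ is a fixed point, so it is a direct sum of irreducible variations.
\end{proof}

We will use the Hodge--Riemann relations in the following form (Deligne; see \cite[\S2]{Zuc} and \cite[\S2]{Sim92}).

\begin{theorem}\label{thm:HR}
Let $\W$ be a variation on a smooth projective variety $S$ of dimension $k$. The groups $H^*(S,\W)$ have Hodge decompositions, compatible with pull-backs, cup products and Gysin maps. The Hodge components of $H^k(S,\W)$ are orthogonal for the hermitian form $i^k\int_S\langle\ ,\ \rangle$. This form is definite on the primitive part of each component, with a sign that depends only on $k$ and on the type.
\end{theorem}

\subsection{The Poincar\'e class}\label{sub:poincare}

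Let $\V$ be a variation on $\XX$ and $b=h^1(\V)$. For $\alpha,\alpha'\in H^1(\XX,\V)$, the cup product $\langle\alpha,\alpha'\rangle$ lies in $H^2(X',\mathbb C)^\Gamma=H^2(X,\mathbb C)$. We apply Theorem \ref{thm:HR} to a complete intersection curve in $X'$, on which $H^1$ restricts injectively. It gives a basis $\alpha_1,\dots,\alpha_b$ of classes of pure type such that
\[
i\langle\alpha_a,\alpha_{a'}\rangle\cdot L^{n-1}=s_a\delta_{aa'},
\]
where $s_a=\pm1$ is the sign attached to the type of $\alpha_a$.

\begin{definition}
Let $\W=\V\boxtimes\overline\V$, a variation on $\XX\times\XX$. We put
\[
\beta=i\sum_a s_a\,\alpha_a\boxtimes\overline{\alpha_a}\in H^2(\XX\times\XX,\W),
\qquad
\theta=i\sum_a s_a\langle\alpha_a,\alpha_a\rangle\in H^2(X,\mathbb R).
\]
We call $\beta$ the \emph{Poincar\'e class}. We denote by $\tau$ the flat section of $\V\otimes\overline\V$ defined by $\langle v\otimes\overline w,\tau\rangle=\langle v,w\rangle$.
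\end{definition}

The class $\beta$ has type $(1,1)$. The section $\tau$ has type $(0,0)$, and $\langle\tau,\tau\rangle=\rk\V$.

\begin{lemma}\label{lem:poincare}
Let $H\subset X$ be a smooth connected curve of class $L^{n-1}$, and $F$ the class of a fibre of $H\times X\to H$.
\begin{enumerate}
\item We have $\theta\cdot H=b$, and $\theta\cdot C\ge0$ for every curve $C\subset X$.
\item On the diagonal of $\XX\times\XX$ we have $\langle\beta,\tau\rangle=\theta$.
\item On $H\times X$ we have $\langle\beta,\beta\rangle=-F\cdot\theta$, where $\theta$ is pulled back from $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equalities in the first two points hold by definition. The inequality is Theorem \ref{thm:HR} on the normalization of a curve of $X'$ above $C$. For the third point,
\[
\langle\beta,\beta\rangle=-\sum_{a,a'}s_as_{a'}\,\langle\alpha_a,\alpha_{a'}\rangle\boxtimes\overline{\langle\alpha_a,\alpha_{a'}\rangle}.
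\]
The first factor has degree $-is_a\delta_{aa'}$ on $H$, and $\langle\alpha_a,\alpha_a\rangle$ is purely imaginary. The formula follows.
\end{proof}

\subsection{The trivial connection}

The argument of \S\ref{sec:inequality} needs $H^0(U,\V)=0$, so the trivial connection has to be treated separately. In that case $\beta$ is algebraic, and a direct argument is available.

\begin{proposition}\label{prop:trivial}
The irregularity $q$ of $X$ satisfies
\[
q\le n\left(\frac{L^n}{\eps^n}+\frac{K_X\cdot L^{n-1}}{(n+1)\,\eps^{n-1}}\right).
\]
\end{proposition}

\begin{proof}
We may assume $L$ very ample. Let $H$ be a very general complete intersection curve of class $L^{n-1}$, and $p:H\times X\to H$ the projection. Take $\V=\mathbb C$ in \S\ref{sub:poincare}, so that $b=2q$. Up to sign, $\beta$ is the tensor inverse to the symplectic form defined by $L^{n-1}$ on $H^1(X,\mathbb Q)$. It is therefore the class of a $\mathbb Q$-divisor. On $H\times X$ we have $\beta\cdot L^n=0$, $\beta^2\cdot L^{n-1}=-2q$ and $\beta^3=0$. The degree of $\beta$ on the diagonal is $2q$.

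Choose rational numbers $s>0$ and $0<k<\eps$. For $m$ large and divisible, put $\mathcal E=p_*\OO(m(L-s\beta))$. By Riemann--Roch,
\[
\deg\mathcal E=-\frac{m^{n+1}}{n!}\,ns^2q+O(m^n).
\]
Evaluation at sufficiently many points of $X$ embeds $\mathcal E$ in a sum of line bundles of degree $0$. So its subsheaves have degree at most $0$, and its quotients have degree at least $\deg\mathcal E$.

Since $k<\eps$, the map from $\mathcal E$ to the bundle of jets of order $<mk$ along the diagonal is generically surjective. That bundle has graded pieces $\Sym^j\Omega^1_X\otimes\OO(m(L-s\beta))$ restricted to the diagonal, for $j<mk$. Comparing the leading terms of the degrees gives
\[
-ns^2q\le k^n(L^n-2sq)+\frac{k^{n+1}}{n+1}\,K_X\cdot L^{n-1}.
\]
We take $s=k^n/n$ and let $k$ tend to $\eps$.
\end{proof}

\section{Linear systems along the logarithmic diagonal}\label{sec:diagonal}

In this section $n\ge2$ and $K_X+D$ is pseudo-effective. No connection is involved.

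\subsection{The logarithmic diagonal}\label{sub:logdiag}

By \cite[Theorem 2.1]{CP}, every torsion-free quotient of $\Omega^1_X(\log D)$ has non-negative degree with respect to $L^{n-1}$. We replace $L$ by a large very ample multiple and let $H$ be the intersection of $n-1$ very general members of $|L|$. This curve is smooth, connected and transverse to $D$. It contains a point of $U$ with Seshadri constant $\eps$. By the restriction theorem (\cite{Fle}), the bundle
\[
\Omega=\Omega^1_X(\log D)_{|H}
\]
is nef. We put
\[
v=L^n=\deg L_{|H},\qquad \kappa=(K_X+D)\cdot L^{n-1}=\deg\Omega,\qquad u=v+\eps\kappa .
\]
Thus $g(L)=u/\eps^n$.

\begin{definition}
Let $Z$ be the blow-up of $H\times X$ along the disjoint smooth subvarieties $\{x\}\times D_i$, where $x\in H\cap D_i$. The \emph{logarithmic diagonal} $\Delta\subset Z$ is the strict transform of the diagonal of $H$. We denote by $p:Z\to H$ the projection.
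\end{definition}

Near a point of $H\cap D$, choose coordinates with $D=\{y_1=0\}$, and parametrize $H$ by $t\mapsto(t,h_2(t),\dots,h_n(t))$. In the chart $y_1=tw$ of $Z$, the curve $\Delta$ has equations $w=1$ and $y_i=h_i(t)$ for $i\ge2$. This shows three things:
\begin{itemize}
\item $\Delta$ is a section of $p$, and $p$ is smooth along it;
\item the conormal bundle of $\Delta$ is $\Omega$;
\item near $\Delta$, the complement of $(H\cap U)\times U$ is $p^{-1}(H\cap D)$.
\end{itemize}

\subsection{An auxiliary linear system}

Let $m$ be a large integer, and $\Lambda$ a line bundle on $H$ of degree $\lambda=\lceil2mu\rceil$. We put
\[
S_j=H^0\big(Z,\ \mathcal I_\Delta^j\otimes\OO(mL)\otimes p^*\Lambda\big).
\]
An element of $S_j$ has a \emph{leading form}, which is a section of $\Sym^j\Omega\otimes\OO_H(mL)\otimes\Lambda$. Let $\ell_j$ be the rank of the subsheaf generated by the leading forms. In the estimates below, only $m$ and $j$ vary.

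\begin{proposition}\label{prop:system}
For every large $m$, there is an integer $j$ with $m\eps/4\le j\le m\eps/2$ such that:
\begin{enumerate}
\item $\ell_j\ge j^{n-1}/(2(n-1)!)$;
\item the restriction of $S_j$ to a general fibre of $p$ has dimension at least $m^nv/(2\,n!)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that a bundle of rank $\ell$ on $H$ whose maximal slope is at most $\mu$, with $\mu\ge0$, has at most $\ell(\mu+1)$ independent sections.

Let $j\le m\eps/2$. The bundle $\mathcal J_j=p_*(\OO(mL)\otimes\OO_Z/\mathcal I_\Delta^j)$ has rank $N_j=\binom{n+j-1}{n}$, and graded pieces $\Sym^i\Omega\otimes\OO_H(mL)$ for $i<j$. Since $\Omega$ is nef, its maximal slope is at most $\kappa$. So for $i\le j$ the maximal slope of $\Sym^i\Omega\otimes\OO_H(mL)$ is at most $i\kappa+mv\le mu$.

For large $m$, the evaluation map $H^0(X,mL)\otimes\OO_H\to\mathcal J_j$ is generically surjective (\cite[Theorem 5.1.17]{Laz}). Its kernel $\mathcal M_j$ therefore satisfies
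\[
\rk\mathcal M_j=h^0(mL)-N_j,\qquad \deg\mathcal M_j\ge-muN_j .
\]
Its maximal slope is at most $0$, and $S_j=H^0(\mathcal M_j\otimes\Lambda)$. Using Riemann--Roch for the lower bound, we get
\begin{equation}\label{eq:dimS}
2mu\rk\mathcal M_j-muN_j-O(m^n)\ \le\ \dim S_j\ \le\ 2mu\rk\mathcal M_j+O(m^n).
\end{equation}

Put $j_1=\lceil m\eps/4\rceil$, $j_2=\lfloor m\eps/2\rfloor$ and $N=N_{j_2}-N_{j_1}$. As $n\ge2$, we have $N_{j_1}\le N/3+O(m^{n-1})$. Hence
\[
\dim S_{j_1}-\dim S_{j_2}\ge\tfrac53\,muN-O(m^n).
\]
On the other hand $S_j/S_{j+1}$ is the space of leading forms, so its dimension is at most $\ell_j(3mu+2)$. It follows that
\[
\sum_{j_1\le j<j_2}\ell_j\ \ge\ \tfrac59N-O(m^{n-1})\ \ge\ \tfrac12\sum_{j_1\le j<j_2}\rk\Sym^j\Omega .
\]
So some $j$ in this range satisfies the first condition.

The subsheaf of $\mathcal M_j\otimes\Lambda$ generated by $S_j$ has rank at least $\dim S_j/(\lambda+1)$. By \eqref{eq:dimS}, this is at least $h^0(mL)-\frac32N_j-O(m^{n-1})$. Since $\eps^n\le v$, we have $N_j\le m^nv/(4\,n!)+O(m^{n-1})$. This gives the second condition.
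\end{proof}

\begin{corollary}\label{cor:finite}
For large $m$ and general $x\in H$, the restriction of $S_j$ to $\{x\}\times X$ defines a generically finite rational map on $X$. Likewise, the leading forms at $x$ define a generically finite rational map on $\mathbb P^{n-1}$.
\end{corollary}

\begin{proof}
If the map defined by a space of sections has fibres of positive dimension, a general hyperplane section dominates its image. The space of sections then restricts injectively to that hyperplane section. Its dimension would be $O(m^{n-1})$ in the first case and $O(j^{n-2})$ in the second, contrary to Proposition \ref{prop:system}.
\end{proof}

\subsection{Truncation of the exceptional divisor}\label{sub:truncation}

We fix a large $m$, and $j$ as in Proposition \ref{prop:system}. Let $\widehat Z$ be the blow-up of $Z$ along $\Delta$, with exceptional divisor $E=\mathbb P(\Omega)$. The class $\xi=-E_{|E}$ is nef, with $\xi^n=\kappa$ and $\xi^{n-1}\cdot F=1$. We put
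\[
A=\lambda F+mL,\qquad B=A-jE .
\]
The space $S_j$ is a linear system of class $B$ on $\widehat Z$. Let $\mathfrak b$ be its base ideal. As $\ell_j>0$, this ideal does not vanish identically on $E$.

Choose a birational morphism $Y\to\widehat Z$, with $Y$ smooth and projective, such that
\[
\mathfrak b\,\OO_Y=\OO_Y(-R),\qquad \big(\mathfrak b+\OO(-jE)\big)\OO_Y=\OO_Y(-Q)
\]
for effective divisors $R$ and $Q$. Then $S_j$ defines a base point free system of class $M=B-R$ on $Y$. On $Y$, the letter $E$ stands for the total transform.

\begin{definition}
The \emph{truncated exceptional divisor} is $G=jE-Q$.
\end{definition}

By the choice of $Q$, the divisors $G$ and $R-Q$ are effective and have disjoint supports. The strict transform $E'$ of $E$ has coefficient $0$ in $R$, hence coefficient $j$ in $G$.

\begin{proposition}\label{prop:truncation}
For $m$ large enough,
\[
G\cdot F\cdot M^{n-1}\ge\frac{j^n}{3(n-1)!}
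\qquad\text{and}\qquad
0\le-G^2\cdot M^{n-1}\le 4n\,2^n\,j^n\,mu .
\]
\end{proposition}

The classes $A$, $M$, $-E$ and $B=A-jE$ are all nef on each component of $E$ in $Y$. Before proving the proposition, we record a form of Zariski's lemma.

\begin{lemma}\label{lem:zariski}
Let $\Xi=B^{i-1}\cdot M^{n-i}$ with $1\le i\le n$. Then $G^2\cdot\Xi\le0$.
\end{lemma}

\begin{proof}
Write $E=\sum E_a$, where the $E_a$ are positive multiples of distinct prime divisors, and $G=\sum x_aE_a$. Then
\[
G^2\cdot\Xi=\sum_a x_a^2\,E_a\cdot E\cdot\Xi-\sum_{a<a'}(x_a-x_{a'})^2\,E_a\cdot E_{a'}\cdot\Xi .
\]
By the nefness just noted, $E_a\cdot E\cdot\Xi\le0$, and $E_a\cdot E_{a'}\cdot\Xi\ge0$ for $a\ne a'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:truncation}]
By Corollary \ref{cor:finite}, the system maps a general fibre of $E'\to H$ onto a non-degenerate subvariety of dimension $n-1$ of $\mathbb P^{\ell_j-1}$. Such a subvariety has degree at least $\ell_j-n+1$. As $F$ and $M$ are nef,
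\[
G\cdot F\cdot M^{n-1}\ge jE'\cdot F\cdot M^{n-1}\ge j(\ell_j-n+1).
\]
With Proposition \ref{prop:system}, this gives the first inequality.

The supports of $G$ and $R-Q$ are disjoint, so $G\cdot Q=G\cdot R$. Since $jE=A-B$ and $R=B-M$, we obtain
\begin{equation}\label{eq:key}
G^2=G\cdot(jE-R)=G\cdot(A+M-2B).
\end{equation}
Put $y_i=G\cdot B^i\cdot M^{n-i}$, which is non-negative for $0\le i\le n$. We multiply \eqref{eq:key} by $B^{i-1}\cdot M^{n-i}$ and drop the non-negative term involving $A$. With Lemma \ref{lem:zariski}, this gives
\[
0\le-G^2\cdot B^{i-1}\cdot M^{n-i}\le2y_i-y_{i-1}\qquad(1\le i\le n).
\]
Hence $y_{i-1}\le2y_i$ for all $i$, and
\[
0\le-G^2\cdot M^{n-1}\le2y_1\le2^ny_n .
\]
Finally $jE-G=Q$ is effective and supported on $E$, where $B$ is nef. So $y_n\le jE\cdot B^n$. The last number does not involve the base ideal and can be computed on $\widehat Z$:
\[
E\cdot B^n=\big(j\xi+(\lambda+mv)F\big)^n=j^n\kappa+nj^{n-1}(\lambda+mv)\le4n\,j^{n-1}mu .\qedhere
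\]
\end{proof}

\section{The inequality}\label{sec:inequality}

\begin{theorem}\label{thm:main}
Assume that $K_X+D$ is pseudo-effective, and let $L$ be an ample $\mathbb Q$-divisor. Every connection $\V$ on $(X,D)$ satisfies
\[
h^1(\V)\le8^{n+2}(n!)^2\,g(L)\,\rk\V .
\]
\end{theorem}

The proof is given in \S\ref{sub:proof}. Until then, we assume that $n\ge2$ and that $\V$ is a non-trivial irreducible variation on $\XX$. We keep the notation of \S\ref{sub:poincare} and \S\ref{sec:diagonal}.

\subsection{The auxiliary surface}

Let $\Sigma\subset Y$ be the intersection of $n-1$ general members of the base point free system of class $M$. It is a smooth surface, and it meets $G$ properly. Let $\Sigma'$ be a $(\Gamma\times\Gamma)$-equivariant projective resolution of $\Sigma\times_{X\times X}(X'\times X')$. This surface may be disconnected, and it carries the variation $\W$. We write $\int_\Sigma$ for $|\Gamma|^{-2}\int_{\Sigma'}$. The word \emph{invariant} refers to $\Gamma\times\Gamma$.

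\begin{lemma}\label{lem:definite}
The form $\int_\Sigma\langle\ ,\ \rangle$ is definite on the invariant classes of type $(1,1)$ in $H^2(\Sigma',\W)$.
\end{lemma}

\begin{proof}
Let $Y^\circ\subset Y$ and $\Sigma^\circ\subset\Sigma$ be the preimages of $(H\cap U)\times U$. By Corollary \ref{cor:finite}, the image of $Y$ under the linear system has dimension at least $n$. Deligne's form of Bertini's theorem (\cite[Theorem 1.1]{FL}) applies to general linear sections whose codimension is less than the dimension of the image. It shows that $\Sigma^\circ$ is connected and that $\pi_1(\Sigma^\circ)$ surjects onto
\[
\pi_1(Y^\circ)=\pi_1(H\cap U)\times\pi_1(U).
\]
Since $\V$ is irreducible and non-trivial, the dual $\W^\vee$ has no non-zero flat section on $\Sigma^\circ$. The same then holds on every dense Zariski open subset of $\Sigma^\circ$.

Over such a subset, $\Sigma'$ is a $(\Gamma\times\Gamma)$-torsor. So $H^0(\Sigma',\W^\vee)$ has no invariants, and by duality neither has $H^4(\Sigma',\W)$. Every invariant class of degree $2$ is therefore primitive for an invariant ample class, and Theorem \ref{thm:HR} applies.
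\end{proof}

\subsection{The twisted class of the truncated divisor}

\begin{lemma}\label{lem:class}
There is an invariant class $e\in H^2(\Sigma',\W)$ of type $(1,1)$ such that
\[
\int_\Sigma\langle e,e\rangle=\rk\V\;\big(G^2\cdot M^{n-1}\big),\qquad
\int_\Sigma\langle\beta,e\rangle=b\;\big(G\cdot F\cdot M^{n-1}\big).
\]
\end{lemma}

\begin{proof}
We first extend $\tau$ to a neighbourhood of the diagonal. By \S\ref{sub:logdiag}, the curve $\Delta$ has a tubular neighbourhood $\mathcal N\subset Z$ such that $p:\mathcal N\to H$ is a ball bundle, and such that the part $\mathcal N^\circ$ of $\mathcal N$ above $H\cap U$ lies in $(H\cap U)\times U$. The set $\mathcal N^\circ$ retracts onto the diagonal of $H\cap U$. So $\tau$ extends to a flat section of $\W$ on $\mathcal N^\circ$.

Let $Z'$ be the normalization of $Z\times_{X\times X}(X'\times X')$, so that $Z=Z'/(\Gamma\times\Gamma)$. Let $\mathcal N'$ and $\Delta'$ be the preimages of $\mathcal N$ and $\Delta$. The local system $\W$ is defined on all of $Z'$. The section $\tau$ is defined on the complement of a nowhere dense analytic subset of the normal space $\mathcal N'$. Hence it extends to an invariant flat section on $\mathcal N'$. Every component of $\Delta'$ dominates $\Delta$, so by continuity $\tau$ has type $(0,0)$ at every point of $\Delta'$.

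The map $\Sigma'\to Z$ lifts to $Z'$, and sends the support of the pull-back $G'$ of $G$ into $\Delta'$. Let $[G']$ be the class of this divisor in the compactly supported cohomology of the preimage of $\mathcal N'$. We put
\[
e=\tau\cup[G']\in H^2(\Sigma',\W).
\]
This class is invariant. It is a sum of Gysin images of flat sections of type $(0,0)$ on the normalized components of $G'$, so it has type $(1,1)$. The first formula follows from $\langle\tau,\tau\rangle=\rk\V$.

The class $\langle\beta,\tau\rangle\in H^2(\mathcal N',\mathbb C)$ is invariant, so it comes from $H^2(\mathcal N,\mathbb C)=H^2(H,\mathbb C)$. By Lemma \ref{lem:poincare} its degree is $\theta\cdot H=b$. It is thus equal to $bF$, which gives the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

If $n=1$, then $g(L)=1+\deg(K_X+D)\ge1$, and $\pi_1(U)$ is generated by at most $2g(L)$ elements. The theorem follows in this case.

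Let $n\ge2$. By Lemma \ref{lem:reduction}, we may assume that $\V$ is an irreducible variation. If it is trivial, Proposition \ref{prop:trivial} gives $h^1(\V)=2q\le2n\,g(L)$. So we assume that $\V$ is non-trivial and that $b=h^1(\V)>0$.

By Lemma \ref{lem:poincare}, we have $-\int_\Sigma\langle\beta,\beta\rangle=\theta\cdot F\cdot M^{n-1}$. The classes $A$, $M$ and $F$ are semiample, and $A-M=jE+R$ is effective. Hence both $F\cdot M^{n-1}$ and
\[
F\cdot(A^{n-1}-M^{n-1})=F\cdot(A-M)\cdot\sum_{i=0}^{n-2}A^i\cdot M^{n-2-i}
\]
are classes of effective rational $1$-cycles. As $\theta$ is non-negative on curves,
\[
0\le-\int_\Sigma\langle\beta,\beta\rangle\le\theta\cdot F\cdot A^{n-1}=m^{n-1}b .
\]

By Lemma \ref{lem:definite}, the Cauchy--Schwarz inequality applies to $\beta$ and $e$. With Lemma \ref{lem:class}, it gives
\[
b^2\,(G\cdot F\cdot M^{n-1})^2\le m^{n-1}\,b\,\rk\V\,(-G^2\cdot M^{n-1}).
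\]
We insert the bounds of Proposition \ref{prop:truncation} and use $j\ge m\eps/4$:
\[
b\le36\,n\,2^n\,((n-1)!)^2\,\frac{m^nu}{j^n}\,\rk\V
\le36\,n\,8^n\,((n-1)!)^2\,\frac{u}{\eps^n}\,\rk\V .
\]
Since $u/\eps^n=g(L)$, the theorem is proved.\qed

\medskip

The dimension of the character variety at a semisimple point $\V$ is at most $h^1(\End\V)$, by Luna's slice theorem. This gives the second assertion of Theorem \ref{thm:A}.

\begin{remark}\label{rem:optimal}
Let $C$ be a curve of genus $\gamma\ge2$. Take $X=C^n$, $D=\emptyset$ and $L=K_X$. A curve of multiplicity $\mu$ at a point of $X$ has degree at least $\mu$ over some factor, so $\eps=2\gamma-2$. Thus
\[
\vol=n!\,(2\gamma-2)^n,\qquad g(L)=n!\,(2\gamma-1).
\]
Every connection pulled back from a factor has $h^1(\V)\ge(2\gamma-2)\rk\V$. So Theorem \ref{thm:main} is optimal up to the constant. Every subvariety of positive dimension dominates a factor, so the exponent in Theorem \ref{thm:B} is optimal as well.
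\end{remark}

\section{From Seshadri constants to the volume}\label{sec:volume}

\subsection{Successive minima}

Let $L$ be ample and $x\in U$ very general. For $t\ge0$, let $\Bs(t)$ be the intersection of the supports of the effective $\mathbb Q$-divisors $P\sim_{\mathbb Q}L$ with $\ord_xP>t$. We use three known results.
\begin{enumerate}
\item[(a)] (Ambro--Ito \cite{AI}.) There are numbers $\eps_1\ge\dots\ge\eps_n=\eps$ such that $\Bs(t)$ has codimension at least $i$ at $x$ exactly when $t<\eps_i$. They satisfy $L^n\le n!\,\eps_1\cdots\eps_n$.
\item[(b)] (The differentiation lemma of \cite{EKL} and \cite{Nak}; see \cite[\S3]{AI} and \cite[\S1]{Bal}.) Let $T$ be a component of $\Bs(t)$ through $x$, and $t'>t$. If $P\sim_{\mathbb Q}L$ is effective and $\ord_xP>t'$, then $\ord_TP\ge t'-t$.
\item[(c)] (Kawamata's subadjunction, in the form of \cite[Theorem 1.1]{FH}.) Let $P$ be an effective $\mathbb Q$-divisor such that $(X,P)$ is log canonical at the generic point of $T$ and has $T$ as a log canonical centre. On the normalization $T^\nu$, the divisor $K_X+P$ is the sum of $K_{T^\nu}$, an effective divisor, and the push-forward of a nef divisor from a birational model.
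\end{enumerate}

For a subvariety $T$ through $x$, we denote by $T'\to T$ a projective resolution on which the reduced preimage $D'$ of $D$ has strict normal crossings. A connection $\V$ on $(X,D)$ pulls back to a connection $\V_{|T}$ on $(T',D')$.

There are only countably many families of subvarieties. As $x$ is very general, $T$ is therefore a very general member of a family that dominates $X$. In particular, if $K_X+D$ is big, then so is $K_{T'}+D'$. This follows from the logarithmic ramification formula, applied to a subfamily that is generically finite over $X$.

The next proposition uses the gap argument of \cite{EKL}. Degree bounds of this kind are studied in \cite{Bal}.

\begin{proposition}\label{prop:gap}
Put $c_n=4^n2^{n^2}n!$. There is a subvariety $T$ through $x$, of dimension $f\ge1$, such that
\[
L^f\cdot T\le c_n\,\eps^f
\qquad\text{and}\qquad
(K_{T'}+D')\cdot L^{f-1}\le\Big(K_X+D+\frac{2n}{\eps}L\Big)\cdot L^{f-1}\cdot T .
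\]
\end{proposition}

\begin{proof}
If $\eps_i<2\eps_{i+1}$ for all $i<n$, we take $T=X$ and use (a). Otherwise, let $c<n$ be the largest index with $\eps_c\ge2\eps_{c+1}$. Let $T$ be a component through $x$ of $\Bs(\eps_{c+1})$ of codimension $c$.

By (a), we can choose successively effective divisors $P_1,\dots,P_c\sim_{\mathbb Q}L$, with $\ord_xP_i>\frac34\eps_i$, that meet properly near $x$. By (b), we have $\ord_TP_i\ge\eps_i/4$. So $T$ is a proper component of their intersection, and the refined B\'ezout theorem (\cite[Chapter 12]{Ful}) gives
\[
4^{-c}\,\eps_1\cdots\eps_c\,(L^f\cdot T)\le L^n\le n!\,\eps_1\cdots\eps_n .
\]
As $\eps_i\le2^n\eps$ for $i>c$, the first inequality follows.

The variety $T$ is also a component of $\Bs(\frac34\eps_c)$. For some $k$, this set is the base locus of the sections of $kL$ of order $>\frac34k\eps_c$ at $x$. By (b), their base ideal has order at least $k\eps_c/4\ge k\eps/2$ along $T$. Its log canonical threshold at the generic point of $T$ is thus at most $2n/(k\eps)$. An average of general members of the system then gives an effective $P\sim_{\mathbb Q}tL$, with $t\le2n/\eps$, for which $T$ is a log canonical centre. We intersect the formula in (c) with $L^{f-1}$, and note that $D'$ is at most the pull-back of $D$. This gives the second inequality.
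\end{proof}

\subsection{The bound by the volume}

\begin{theorem}\label{thm:volume}
Assume that $K_X+D$ is nef and big, and put $\vol=(K_X+D)^n$. There is a subvariety $T$ of positive dimension through a very general point such that every connection $\V$ on $(X,D)$ satisfies
\[
h^1(\V_{|T})\le C_n'\,\vol^{1/n}\,\rk\V,\qquad C'_n=(2n+3)\,c_nC_n .
\]
\end{theorem}

\begin{proof}
Let $L$ be the sum of $K_X+D$ and a small ample $\mathbb Q$-divisor, so that $\eps^n\le L^n\le2\vol$. Take $T$ as in Proposition \ref{prop:gap}. Since $T$ contains $x$, the Seshadri constant of $L$ on $X$ is $\eps$ at very general points of $T$. So the Seshadri constant of the nef divisor $L$ on $T'$ is at least $\eps$ at very general points.

We apply Theorem \ref{thm:main} to $(T',D')$ and to $L+\delta L'$, with $L'$ ample on $T'$, and let $\delta$ tend to $0$. This gives
\[
\frac{h^1(\V_{|T})}{\rk\V}
\le C_f\left(\frac{L^f\cdot T}{\eps^f}+\frac{(K_{T'}+D')\cdot L^{f-1}}{\eps^{f-1}}\right)
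\le C_n\,c_n\,(1+2n+\eps).
\]
The last step uses Proposition \ref{prop:gap} and the ampleness of $L-(K_X+D)$. We conclude because $\vol$ is a positive integer and $\eps\le2\vol^{1/n}$.
\end{proof}

\subsection{Generically large connections}

A representation $\sigma$ of $\pi_1(\XX)$ is \emph{generically large} if its restriction to $\pi_1(T'\setminus D')$ has infinite image for every subvariety $T$ of positive dimension through a very general point.

\begin{corollary}\label{cor:large}
Assume that $K_X+D$ is nef and big. Let $\mathbf G$ be a connected almost simple algebraic group, and let $\sigma:\pi_1(\XX)\to\mathbf G(\mathbb C)$ be Zariski dense and generically large. Let $\V$ be the connection attached to a representation of $\mathbf G$ with no non-zero invariant vector. Then
\[
h^1(\V)\le C'_n\,\vol^{1/n}\,\rk\V .
\]
In particular, the $\mathbf G$-character variety of $\XX$ has dimension at most $C'_n\vol^{1/n}\dim\mathbf G$ at $\sigma$.
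\end{corollary}

\begin{proof}
Take $T$ as in Theorem \ref{thm:volume} and put $T^\circ=T'\setminus D'$. This is a fibre of a topologically locally trivial family whose total space $\mathcal T$ is smooth, connected and dominates $U$. The image of $\pi_1(T^\circ)$ in $\pi_1(\mathcal T)$ is normal. The image of $\pi_1(\mathcal T)$ in $\pi_1(\XX)$ has finite index.

The Zariski closure of $\sigma(\pi_1(T^\circ))$ is therefore an infinite normal subgroup of $\mathbf G$, hence is $\mathbf G$. So $\V$ has no invariants under $\pi_1(T^\circ)$. It follows that both maps
\[
H^1(\XX,\V)\longrightarrow H^1(\mathcal T,\V)\longrightarrow H^1(T^\circ,\V)
\]
are injective: the first because the index is finite, and the second by the inflation-restriction sequence. Their composite factors through the cohomology of a stack of roots of $(T',D')$. Hence $h^1(\V)\le h^1(\V_{|T})$, and Theorem \ref{thm:volume} applies. The last assertion is the case of the adjoint representation.
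\end{proof}

\begin{thebibliography}{Sim92}

\bibitem[AI]{AI} F. Ambro and A. Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020); arXiv:1901.09341.

\bibitem[Bal]{Bal} F. Balla\"y, \emph{Lower bounds for Seshadri constants via successive minima of line bundles}, arXiv:2203.07149.

\bibitem[BL]{BL} N. Borne and A. Laaroussi, \emph{Parabolic connections and stack of roots}, Bull. Sci. Math. 187 (2023).

\bibitem[CP]{CP} F. Campana and M. P\u aun, \emph{Orbifold generic semi-positivity: an application to families of canonically polarized manifolds}, Ann. Inst. Fourier 65 (2015); arXiv:1303.3169.

\bibitem[CS]{CS} K. Corlette and C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. 144 (2008).

\bibitem[DS]{DS} L. F. Di Cerbo and M. Stern, \emph{On the Betti numbers of finite volume hyperbolic manifolds}, arXiv:2009.11431.

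\bibitem[EKL]{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[Fal]{Fal} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991).

\bibitem[FH]{FH} O. Fujino and K. Hashizume, \emph{On inversion of adjunction}, Proc. Japan Acad. Ser. A 98 (2022); proofs in \emph{Adjunction and inversion of adjunction}, Nagoya Math. J. 249 (2023).

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981.

\bibitem[Fle]{Fle} H. Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984).

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gro]{Gro} M. Gromov, \emph{Sur le groupe fondamental d'une vari\'et\'e k\"ahl\'erienne}, C. R. Acad. Sci. Paris 308 (1989).

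\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LP]{LP} R. Lazarsfeld and M. Popa, \emph{Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. 182 (2010).

\bibitem[Mum]{Mum} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965).

\bibitem[Nak]{Nak} M. Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[Par]{Par} R. Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005).

\bibitem[PP]{PP} G. Pareschi and M. Popa, \emph{Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality}, Duke Math. J. 150 (2009).

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

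\bibitem[Sim11]{Sim11} C. Simpson, \emph{Local systems on proper algebraic $V$-manifolds}, Pure Appl. Math. Q. 7 (2011); arXiv:1010.3363.

\bibitem[Voj]{Voj} P. Vojta, \emph{Mordell's conjecture over function fields}, Invent. Math. 98 (1989).

\bibitem[Zuc]{Zuc} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).

\end{thebibliography}

\end{document}
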